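\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{claim}{Claim}
\numberwithin{claim}{theorem}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Exact color degree thresholds for\\ properly colored spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A theorem of Koml\'os, S\'ark\"ozy and Szemer\'edi says that minimum degree $(1/2+o(1))n$ forces every spanning tree of bounded degree. We solve the corresponding problem for edge-colored graphs, where the answer was known for paths. For $\Delta\geq3$ and large $n$, minimum color degree $\lfloor\Delta n/(\Delta+1)\rfloor$ forces a properly colored copy of every $n$-vertex tree of maximum degree at most $\Delta$, and no smaller value does. More precisely, if such a tree $T$ has domination number $\gamma(T)\leq(1/3-\varepsilon)n$, then its color degree threshold is exactly $n-\gamma(T)$. We also show that this formula fails for some trees of larger domination number.
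\end{abstract}

\section{Introduction}
Graphs are finite and simple throughout. Let $G$ be an \emph{edge-colored graph}, that is, a graph in which every edge $uv$ carries a color $c(uv)$. A subgraph of $G$ is \emph{properly colored} if no two of its edges with a common end have the same color. The \emph{color degree} $d^c(v)$ counts the colors on the edges at $v$, and $\delta^c(G)$ is the smallest color degree in $G$. The \emph{domination number} $\gamma(T)$ of a tree $T$ is the least size of a vertex set $S$ such that every vertex outside $S$ has a neighbor in $S$. A \emph{packing} is a set of vertices at pairwise distance at least $3$. Meir and Moon \cite{MM} proved that the largest packing in a tree $T$ has exactly $\gamma(T)$ vertices.

Color degree conditions for spanning subgraphs go back to the work of Bollob\'as and Erd\H{o}s \cite{BE} on complete graphs. For general graphs of order $n$, Lo \cite{Lo2} showed that $\delta^c(G)\geq(2/3+o(1))n$ forces a properly colored Hamilton cycle, and he later removed the error term for large $n$ \cite{Lo3}. Han, Li and Ning \cite{HLN} recently obtained the sharp bounds for all $n$, namely $\lceil2n/3\rceil$ for a Hamilton cycle and $\lfloor2n/3\rfloor$ for a Hamilton path. Lo and Williams \cite{LW} gave bounds for perfect tilings with rainbow cliques.

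Much less is known about other spanning trees. Cheng, Kano and Wang \cite{CKW} proved that $\delta^c(G)\geq n/2$ forces some properly colored spanning tree, with no control of its shape. Prescribed trees have been studied in complete host graphs. There, B\"ottcher, Kohayakawa and Procacci \cite{BKP} found a properly colored copy of every spanning graph of maximum degree $\Delta$ when no color appears more than $(n-2)/(22.4\Delta^2)$ times at a vertex, and Li, Lu, Su and Zhang \cite{LLSZ} considered colorings without monochromatic triangles.

In uncolored graphs, Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} confirmed a conjecture of Bollob\'as by showing that all spanning trees of bounded degree have asymptotically the same minimum degree threshold as the Hamilton path. We consider the edge-colored version of this question.

\begin{prob}\label{prob}
For a tree $T$ of order $n$, determine the least integer $f(T)$ such that every edge-colored graph $G$ of order $n$ with $\delta^c(G)\geq f(T)$ contains a properly colored copy of $T$. In particular, how large can $f(T)$ be when $T$ has maximum degree at most $\Delta$?
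\end{prob}

The results above settle the case $\Delta=2$. As far as we know, not even the asymptotic answer was known for any $\Delta\geq3$. We give the exact answer for large $n$.

\begin{theorem}\label{univ}
Let $\Delta\geq3$ and let $n$ be sufficiently large. The maximum of $f(T)$ over all trees $T$ of order $n$ and maximum degree at most $\Delta$ is $\lfloor\Delta n/(\Delta+1)\rfloor$.
\end{theorem}

In contrast with the uncolored case, the threshold depends on the tree.

\begin{theorem}\label{exact}
Let $\Delta\geq3$ and $\varepsilon>0$, and let $n$ be sufficiently large. Every tree $T$ of order $n$ with maximum degree at most $\Delta$ and $\gamma(T)\leq(1/3-\varepsilon)n$ satisfies $f(T)=n-\gamma(T)$.
\end{theorem}

Both upper bounds come from one embedding theorem.

\begin{theorem}\label{main}
Let $\Delta\geq2$ and $\varepsilon>0$, and let $n$ be sufficiently large. Let $T$ be a tree of order $n$ and maximum degree at most $\Delta$. Every edge-colored graph $G$ of order $n$ with
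\[
\delta^c(G)\geq\max\{n-\gamma(T),\ (2/3+\varepsilon)n\}
\]
contains a properly colored copy of $T$.
\end{theorem}

\begin{remark}
The second term of the maximum cannot be omitted. We show in Section 4 that $2/3$ cannot be replaced by any constant below $2-\sqrt2$.
\end{remark}

The matching lower bounds use the coloring that Lo \cite{Lo1} constructed for paths.

\begin{proof}[\textbf{Proof of Theorems \ref{univ} and \ref{exact}}]
Take a clique $X$ of order $n-\gamma(T)-1$ whose edges have distinct colors, and an independent set $Y$ of order $\gamma(T)+1$. Join each $x\in X$ to all of $Y$ in a new color that is used for no other vertex of $X$. Every color degree equals $|X|$. In a properly colored spanning tree, each vertex of $X$ has at most one neighbor in $Y$, so $Y$ is a packing. Hence this tree is not $T$, and $f(T)\geq n-\gamma(T)$. Together with Theorem \ref{main}, this gives Theorem \ref{exact}.

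A tree of order $n$ and maximum degree at most $\Delta$ has $\gamma(T)\geq\lceil n/(\Delta+1)\rceil$. Equality holds for a chain of stars joined through their leaves, all but the last being $K_{1,\Delta}$. Since $n-\lceil n/(\Delta+1)\rceil=\lfloor\Delta n/(\Delta+1)\rfloor\geq(2/3+1/20)n$, Theorem \ref{univ} follows as well.
\end{proof}

Section 2 introduces a digraph that records the color degrees of $G$. Section 3 contains the proof of Theorem \ref{main}. Its main ingredients are a fractional covering result for digraphs of large outdegree (Lemma \ref{lp}) and a lemma on maximum packings in trees (Lemma \ref{pack}), which is what allows an exact bound. Section 4 deals with trees of large domination number, and Section 5 lists what remains open.

\section{Basic Notation}
We write $a\ll b$ when $a$ is sufficiently small in terms of $b$, and $|F|$ for the order of a graph $F$. An embedding of a forest in $G$ is \emph{proper} if its image is properly colored. The concentration inequalities that we use can be found in \cite{JLR}.

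Digraphs have no loops or parallel arcs. If $uv$ and $vu$ are both arcs, then $\{u,v\}$ is a \emph{double edge}, and it counts as a directed cycle. We write $N^+(v)$ for the out-neighborhood of $v$, $\delta^+(D)$ for the minimum outdegree, and $e_D(X,Y)$ for the number of arcs from $X$ to $Y$.

The colors of the edges at a vertex $v$ partition its neighbors into $d^c(v)$ \emph{classes at $v$}. A \emph{color digraph} of $G$ is a digraph $D$ on $V(G)$ in which $N^+(v)$ consists of one vertex from each class at $v$. Thus $\delta^+(D)=\delta^c(G)$. Translations of this kind between colorings and digraphs appear in \cite{Li,DHWY,CMN,LW}. The arcs leaving a vertex have distinct colors, which gives the following.

\begin{fact}\label{greedy}
Let $D$ be a color digraph of an edge-colored graph $G$ of order $n$.
\begin{description}
\item[(i)] At most $n^2$ paths $uvw$ of $G$ satisfy $w\in N^+(v)$ and $c(uv)=c(vw)$.
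\item[(ii)] If $v$ has degree at most $\Delta$ in a properly colored forest, then all but at most $\Delta$ of its unused out-neighbors can be attached to $v$ as a new leaf while keeping the forest properly colored.
\end{description}
\end{fact}

\begin{fact}\label{random}
For large $n$, there is a color digraph $D$ of $G$ with the following property. For every partition $(X,Y)$ of $V(G)$, there are at most $2e_D(X,Y)+n^{7/4}$ pairs $(v,K)$ such that $v\in X$, $K$ is a class at $v$, and $|K\cap Y|\geq|K|/2$.
\end{fact}
\begin{proof}
Choose the vertex from each class uniformly and independently. Each such pair gives an arc from $X$ to $Y$ with probability at least $1/2$. By Hoeffding's inequality, a given partition fails with probability at most $\exp(-n^{3/2}/2)<2^{-n}$.
\end{proof}

Let $y_1,\ldots,y_s$ be distinct vertices of a digraph. An arc $vy_j$ goes \emph{against} this sequence if $v\notin\{y_1,\ldots,y_j\}$. A digraph of order $n$ is \emph{$(\lambda,\eta)$-extremal} if it has a sequence of length at least $(\lambda-\eta)n$ with at most $\eta n^2$ arcs against it.

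\section{Proof of Theorem \ref{main}}
\subsection{Two Lemmas on Trees}

\begin{lemma}\label{pack}
Let $T$ be a tree of order $n\geq2$ and let $\gamma=\gamma(T)$.
\begin{description}
\item[(i)] Some maximum packing of $T$ avoids at least $n-3\gamma$ leaves.
\item[(ii)] If some maximum packing avoids a set $L$, then there is a maximum packing $P$ that avoids $L$ and satisfies $\sum_{p\in P}d_T(p)\leq2\gamma+|L|$.
\end{description}
\end{lemma}
\begin{proof}
(i) Let $S$ be a minimum dominating set, and partition $V(T)$ into stars centered at the vertices of $S$. Exactly $\gamma-1$ edges join different stars. Call them \emph{external}; they have $2\gamma-2$ ends in total.

Choose a maximum packing $P$ with $|P\cap S|$ largest. The $\gamma$ closed neighborhoods of the vertices of $P$ are disjoint, and each meets $S$. So each contains exactly one vertex of $S$, and together they cover $S$. Consequently the star of $s\in S$ contains exactly one vertex $p(s)$ of $P$, and $s$ is adjacent to no other vertex of $P$.

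Let $s\in S\setminus P$. Replacing $p(s)$ by $s$ does not give a packing, so there is a path $sup'$ with $p'\in P\setminus\{p(s)\}$. If $su$ is external, assign its end at $s$ to $s$. Otherwise $u$ lies in the star of $s$ and $up'$ is external, and we assign its end at $p'$ to $s$. In either case the end determines $s$. Thus at least $|S\setminus P|$ ends of external edges lie in $S\cup P$.

Every vertex outside $S\cup P$ is a leaf of $T$ or meets an external edge. The number of leaves outside $S\cup P$ is therefore at least
\[
n-(\gamma+|S\setminus P|)-(2\gamma-2-|S\setminus P|)>n-3\gamma.
\]

(ii) Root $T$. Among the maximum packings that avoid $L$, let $P$ have the largest total depth. Suppose that $u\notin L$ is a child of $p\in P$. We cannot replace $p$ by $u$, so another vertex $p'\in P$ is within distance $2$ of $u$. Since $p'$ has distance at least $3$ from $p$, it is a grandchild of $u$. Different vertices $u$ give different vertices $p'$. Hence the vertices of $P$ have at most $\gamma+|L|$ children in total, and they have at most $\gamma$ parents.
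\end{proof}

In a rooted tree of maximum degree at most $\Delta$, a deepest vertex with at least $\ell$ descendants (counting itself) has at most $\Delta\ell$ descendants. So, if the tree has at least $\ell$ vertices, we can \emph{cut off} a subtree whose order is between $\ell$ and $\Delta\ell$.

\begin{lemma}\label{cut}
Let $1/n\ll1/M\ll\zeta,1/\Delta$. Every rooted tree with at most $n$ vertices and maximum degree at most $\Delta$ contains disjoint subtrees $F_1,\ldots,F_r$ of order at most $M$ such that
\begin{description}
\item[(i)] they cover all but at most $\zeta n$ vertices;
\item[(ii)] the top vertex of each $F_i$ has a parent $a_i$ and a grandparent $b_i$, and these $2r$ vertices are distinct and lie in no $F_j$.
\end{description}
\end{lemma}
\begin{proof}
Put $\ell=\lfloor M/\Delta\rfloor$. By cutting off subtrees repeatedly, partition the tree into at most $n/\ell+1$ subtrees of order at most $M$, and call them active.

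In one round, we treat every active subtree as follows. Discard its root and the children of its root. Of the at most $\Delta^2$ components that remain, select a largest one (if any) as an $F_i$. The others are active in the next round. The selected subtrees satisfy (ii).

Each round multiplies the total order of the active subtrees by at most $1-\Delta^{-2}$, and their number by at most $\Delta^2$. After $j$ rounds, at most
\[
(1-\Delta^{-2})^jn+j(\Delta+1)\Delta^{2j}(n/\ell+1)
\]
vertices are uncovered. Taking the least $j$ with $(1-\Delta^{-2})^j\leq\zeta/2$ gives (i).
\end{proof}

\subsection{A Fractional Covering Lemma}
Let $R$ be a digraph. A \emph{$\lambda$-pattern} is a probability distribution on $V(R)$ of one of two kinds:
\begin{itemize}
\item the uniform distribution on a directed cycle;
\item mass $\lambda$ on a vertex $y$ and mass $(1-\lambda)/2$ on each end of a double edge inside $N^+(y)$.
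\end{itemize}
Patterns of the second kind can cover vertices that have no in-neighbors. The packing of the tree will be placed on such vertices.

\begin{lemma}\label{lp}
Let $\varepsilon>0$, $0<\lambda\leq1/3-\varepsilon$, $0<\xi<1/3$ and $\eta\geq(18+3/\varepsilon)\xi$. Let $R$ be a digraph of order $m$ with $\delta^+(R)\geq(1-\lambda-\xi)m$. Then $R$ is $(\lambda,\eta)$-extremal, or the uniform distribution on $V(R)$ is a convex combination of $\lambda$-patterns.
\end{lemma}
\begin{proof}
Suppose that the second conclusion fails. A separating hyperplane gives a function $w:V(R)\to\mathbb R$ with $\sum_vw(v)=0$ that has positive mean under every $\lambda$-pattern. Since $R$ has a directed cycle, $w$ is not identically zero, and we scale it so that $\min w=-1$. Put $\lambda'=\lambda+\xi$ and $\theta=\lambda/(1-\lambda)<1/2$. Every out-neighborhood misses at most $\lambda'm$ vertices.

Let $p(v)$ be the maximum of $-\sum_{i=1}^jw(v_i)$ over all directed walks $vv_1\cdots v_j$ with $j\geq0$. The maximum exists because all directed cycles have positive weight. Put $q(v)=p(v)-w(v)$. Then $p\geq0$, and
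\begin{equation}\label{pot}
p(u)\geq q(v)\quad\text{for every arc }uv.
\end{equation}
The last vertex $u_0$ of an optimal walk has $p(u_0)=0$. By \eqref{pot}, the set $A=\{v:q(v)>0\}$ is disjoint from $N^+(u_0)$, so $|A|\leq\lambda'm$.

For $0<h\leq1$, let $S_h=\{v:w(v)\leq-h\}$ and $s(h)=|S_h|/m$. The set $S_h$ is nonempty and spans no directed cycle. Moreover $q\geq h$ on $S_h$, so $S_h\subseteq A$ and $s(h)\leq\lambda'$.

\begin{claim}\label{heavy}
At least $(1-3\lambda'+2s(h))m$ vertices have weight greater than $\theta h$.
\end{claim}
\begin{proof}
Choose $y\in S_h$ with no out-neighbor in $S_h$. Let
\[
L=\{v\in N^+(y):w(v)\leq\theta h\}\quad\text{and}\quad r=\lambda'm-|S_h|.
\]
Since $|N^+(y)|\geq(1-\lambda')m$, it is enough to prove that $|L|\leq2r$.

There is no double edge in $L$, as together with $y$ it would give a pattern of mean at most $-\lambda h+(1-\lambda)\theta h=0$. Split $L$ into $L_0$, $L_1$ and $L_2$ according to whether $q\leq0$, $0<q\leq h/2$ or $q>h/2$. As $L_1\cup L_2\subseteq A\setminus S_h$, we have $|L_1|+|L_2|\leq r$. So we are done if $|L_0|\leq|L_1|$.

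Suppose that $|L_0|>|L_1|$, and put $\ell=|L_0|+|L_1|$. We have $p<h/2$ on $L_0$ and $p<h$ on $L_1$. By \eqref{pot}, no arc goes from $L_0$ to $L_2$, and none goes from $L_0\cup L_1$ to $S_h$. In particular, the out-neighborhood of each vertex of $L_0\cup L_1$ misses at most $r$ vertices outside $S_h$. At most $\ell^2/2$ of the $\ell^2$ ordered pairs in $L_0\cup L_1$ are arcs. Counting the missing arcs gives
\[
\ell^2/2+|L_0||L_2|\leq\ell r.
\]
Since $|L_0|>\ell/2$, we get $|L|=\ell+|L_2|\leq2r$.
\end{proof}

Let $E=\frac1m\sum_v\max\{w(v)-\theta,0\}$. The negative weights sum to $-m\int_0^1s(h)\,dh$. By Claim \ref{heavy}, the positive weights sum to at least $mE+m\theta\int_0^1(1-3\lambda'+2s(h))\,dh$. With $\kappa=(1-3\lambda)/(1-\lambda)\in[3\varepsilon,1]$, we have
\[
\theta(1-3\lambda'+2s)-s=\kappa(\lambda'-s)-(\kappa+3\theta)\xi.
\]
The total weight is zero, and therefore
\begin{equation}\label{stab}
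E+3\varepsilon\int_0^1(\lambda'-s(h))\,dh\leq3\xi.
\end{equation}

Let $S=S_{2/3}$. The integrand in \eqref{stab} is nonnegative and nondecreasing, so $\lambda'm-|S|\leq3\xi m/\varepsilon$. Thus $|S|\geq(\lambda-\eta)m$, and at most $3\xi m/\varepsilon$ vertices lie outside the disjoint sets $S$ and $N^+(u_0)$.

If $v\in N^+(u_0)$ sends an arc to $S$, then $w(v)\geq p(v)\geq2/3$ by \eqref{pot}. Since $E\leq3\xi$ and $\theta<1/2$, there are at most $18\xi m$ such vertices. Altogether, at most $\eta m$ vertices outside $S$ send an arc to $S$. Order $S$ so that all its arcs go from earlier to later vertices. At most $\eta m^2$ arcs go against this sequence, so $R$ is $(\lambda,\eta)$-extremal.
\end{proof}

\subsection{The Non-extremal Case}
From now on, $G$ and $T$ are as in Theorem \ref{main}. We may assume that $\varepsilon<1/12$. Fix constants
\[
1/n\ll1/M\ll\zeta\ll\mu\ll\nu\ll\alpha\ll\xi\ll\eta\ll\beta\ll\varepsilon,1/\Delta.
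\]
Let $k=\min\{\gamma(T),\lfloor(1/3-\varepsilon)n\rfloor\}$ and $\lambda=k/n$, so that $1/(\Delta+3)\leq\lambda\leq1/3-\varepsilon$. Let $D$ be a color digraph given by Fact \ref{random}. Then $\delta^+(D)=\delta^c(G)\geq n-k$.

In this subsection we assume that $D$ is not $(\lambda,\eta)$-extremal. We use the regularity lemma for digraphs of Alon and Shapira \cite{AS}, in the degree form that also controls double edges (see \cite[Section 5]{LW}).

\begin{lemma}[\cite{AS,LW}]\label{reg}
Let $1/N\ll1/m_0\ll\varepsilon'\ll d$. Every digraph of order $N$ has a spanning subdigraph $D'$ and a vertex partition $V_0,V_1,\ldots,V_m$ with $1/\varepsilon'\leq m\leq m_0$ such that
\begin{description}
\item[(i)] $|V_0|\leq\varepsilon'N$, and $V_1,\ldots,V_m$ have equal sizes and span no arcs of $D'$;
\item[(ii)] every outdegree drops by at most $4dN$ on passing to $D'$;
\item[(iii)] for distinct $i,j\geq1$, the arcs of $D'$ from $V_i$ to $V_j$ form an $\varepsilon'$-regular pair whose density is $0$ or at least $d$, and so do the double edges of $D'$ between $V_i$ and $V_j$.
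\end{description}
\end{lemma}

The passage from a fractional cover to an embedding follows the scheme of \cite{LW}, including the random reduced digraph that originates in \cite{KKO}.

\begin{lemma}\label{forest}
Let $U\subseteq V(G)$ with $|U|\geq(1-\xi)n$. Let $F$ be a forest with $|F|\leq|U|-\nu n/2$ whose components have order at most $M$. Suppose that $F$ has a packing $P$ of size $\lambda_F|F|$, where $|\lambda_F-\lambda|\leq\xi$. Then $G[U]$ contains a properly colored copy of $F$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{reg} to $D[U]$ with $1/n\ll1/m_0\ll\varepsilon'\ll d\ll1/M$. Let $d_{ij}$ be the density of the arcs of $D'$ from $V_i$ to $V_j$. Define a random digraph $R$ on $\{1,\ldots,m\}$, treating the pairs $\{i,j\}$ independently. If $D'$ has a double edge between $V_i$ and $V_j$, include both $ij$ and $ji$. Otherwise $d_{ij}+d_{ji}\leq1$, and we include at most one arc, namely $ij$ with probability $d_{ij}$ and $ji$ with probability $d_{ji}$.

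Each arc $ij$ is present with probability at least $d_{ij}$, and there are at most $3\cdot m!$ sequences of distinct vertices. By Hoeffding's inequality, we can fix $R$ so that $\delta^+(R)\geq(1-\lambda-2\xi)m$ and so that, for every sequence, the number of arcs of $R$ against it is at least its expectation minus $dm^2$.

Suppose that some sequence shows $R$ to be $(\lambda_F,\eta/2)$-extremal. Replace each term $i$ by the vertices of $V_i$. The resulting sequence has length at least $(\lambda-\eta)n$. Between clusters, at most $(\eta/2+d)n^2$ arcs of $D'$ go against it. At most $(4d+2\xi)n^2$ other arcs of $D$ do so. This makes $D$ $(\lambda,\eta)$-extremal, a contradiction.

Hence Lemma \ref{lp}, with parameters $\varepsilon/2$, $\lambda_F$, $3\xi$ and $\eta/2$, gives a random $\lambda_F$-pattern whose average is uniform on $V(R)$. For each component of $F$, draw such a pattern independently and map the component to $R$ as follows.
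\begin{itemize}
\item For a directed cycle, root the component, send the root to a uniformly random vertex of the cycle, and send every other vertex to the successor of the image of its parent.
\item For a vertex $y$ and a double edge $\{u,v\}$, send the vertices of $P$ to $y$. Send the other vertices of one side of the bipartition to $u$ and those of the other side to $v$, choosing between the two possibilities uniformly.
\end{itemize}
Summing over the components, the expected number of vertices sent to each $i$ is $|F|/m$. By Hoeffding's inequality, we can fix the maps so that each $i$ receives at most $|F|/m+\nu n/(8m)\leq(1-\nu/4)|V_i|$ vertices.

Now embed the components one at a time, placing each vertex in its assigned cluster. For a pattern of the first kind, we require every edge to be an arc from parent to child. For the second kind, we require the edges at $P$ to be arcs leaving $P$ and all other edges to be double. Since $P$ is a packing, in both cases all but at most one of the edges at any vertex are arcs leaving that vertex.

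At least $\nu|V_i|/4$ vertices of each cluster are always unused. So the counting lemma for regular pairs gives $\Omega(n^j)$ such embeddings of a component of order $j$. An embedding among these that is not proper contains a path as in Fact \ref{greedy}(i), and only $O(n^{j-1})$ embeddings do so. Thus each component has a proper embedding.
\end{proof}

A \emph{link} for two vertices $g,u$ is an ordered pair $(b,a)$ such that $b\in N^+(g)$, $a\in N^+(u)$ and $\{a,b\}$ is a double edge.

\begin{lemma}\label{link}
Any two vertices $g,u$ have at least $\varepsilon n^2/2$ links. If at most $\Delta+1$ colors are forbidden for each of $gb$ and $ua$, then all but $O(n)$ links avoid these colors and satisfy $c(gb)\neq c(ba)\neq c(au)$.
\end{lemma}
\begin{proof}
Take $B\subseteq N^+(g)$ and $A\subseteq N^+(u)$, both of size $\ell=\lceil2n/3\rceil$, and put $i=|A\cap B|$. There are $\ell^2-i^2/2-i/2$ two-element sets $\{a,b\}$ with $a\in A$ and $b\in B$. Every out-neighborhood misses at most $\ell/2-\varepsilon n$ vertices, so at most $(2\ell-i)(\ell/2-\varepsilon n)$ of these sets are not double edges. The difference is at least
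\[
i(\ell-i)/2+\ell\varepsilon n-i/2\geq\varepsilon n^2/2.
\]
The second assertion holds because the arcs leaving each of $g$, $u$, $a$ and $b$ have distinct colors.
\end{proof}

The last vertices of $T$ will be added by switching, a technique used for trees in \cite{BHK,KM}.

\begin{lemma}\label{absorb}
Let $T_0$ be a rooted tree of maximum degree at most $\Delta$ with $\alpha n\leq|T_0|\leq2\Delta\alpha n$. There are a proper embedding $\varphi$ of $T_0$ and a set $Z\subseteq V(T_0)$, whose vertices have depth at least $4$ and pairwise distance at least $20$, with the following property. For every $x\in V(G)$ and every unused vertex $y$, there are at least $2\nu n$ vertices $z\in Z$ such that $\varphi(z)\in N^+(x)$ and the embedding stays proper when $z$ is moved to $y$.
\end{lemma}
\begin{proof}
Choose $Z$ greedily with $|Z|\geq\alpha n/(2\Delta^{20})$. For $z\in Z$, let $u,a,b,g$ be its first four ancestors, starting from its parent. Let the block $B_z$ consist of $b$ and its descendants within distance $5$ of $b$. The blocks are disjoint, and $B_z$ contains every vertex within distance $2$ of $z$.

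Order $V(T_0)$ so that parents precede children and each block is an interval. Embed the vertices in this order, choosing each image uniformly among the unused vertices that keep the embedding proper. By Fact \ref{greedy}(ii), the process never gets stuck.

Fix $x,y\in V(G)$. Call $z$ \emph{good} if $\varphi(z)\in N^+(x)$ and the following holds for every neighbor $v$ of $z$: we have $\varphi(v)\in N^+(y)$, and no tree edge at $v$ other than $vz$ receives the color $c(y\varphi(v))$. This depends only on the embedding of $B_z$.

Given the embedding of all vertices before $B_z$, we count proper extensions to $B_z$ that make $z$ good. There are at least $n/2$ choices for $\varphi(z)\in N^+(x)$. Each neighbor of $z$ then has at least $n/4$ choices in $N^+(\varphi(z))\cap N^+(y)$. Next, map $(b,a)$ to an unused link for $\varphi(g),\varphi(u)$ that keeps the embedding proper and avoids $c(y\varphi(u))$ on $ua$. By Lemma \ref{link}, there are at least $\varepsilon n^2/4$ choices. Finally, each other vertex of $B_z$ has at least $n/2$ choices among the out-neighbors of the image of its parent, since at most $\Delta+1$ colors must be avoided.

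This gives at least $c_0n^{|B_z|}$ extensions, where $c_0=c_0(\varepsilon,\Delta)>0$. Each occurs with probability at least $n^{-|B_z|}$. Hence $z$ is good with conditional probability at least $c_0$. By Chernoff's bound, at least $c_0|Z|/2\geq2\nu n$ vertices are good with probability $1-e^{-\Omega(n)}$. A union bound over $x$ and $y$ finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} when $D$ is not $(\lambda,\eta)$-extremal}]
Cut off a subtree $T_0$ of $T$ with $\alpha n\leq|T_0|\leq2\Delta\alpha n$. Root $T$ at the unique vertex of $T_0$ that has a neighbor outside $T_0$. Let $\varphi$ and $Z$ be given by Lemma \ref{absorb}. Obtain a tree $T_1\supseteq T_0$ from $T$ by deleting $\lfloor\nu n\rfloor$ leaves one after another.

Put each unused vertex of $G$ into a set $W$ independently with probability $\mu$. By Lemma \ref{link} and the bounded differences inequality, we can fix $W$ so that $|W|\leq2\mu n$, every vertex has at least $\mu n/2$ out-neighbors in $W$, and any two vertices have at least $\varepsilon\mu^2n^2/8$ links inside $W$.

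Apply Lemma \ref{cut} to $T_1-V(T_0)$, and let $F$ be the union of the subtrees $F_i$. Then $|F|\geq(1-3\Delta\alpha)n$. So a packing of $T$ of size $k$ meets $F$ in $\lambda_F|F|$ vertices, where $|\lambda_F-\lambda|\leq\xi$. By Lemma \ref{forest}, we can embed $F$ properly outside $\varphi(T_0)\cup W$.

At most $\zeta n$ vertices of $T_1$ remain. Embed them in $W$ in order of depth. On reaching a vertex $b_i$, map $(b_i,a_i)$ to a link for the images of the parent of $b_i$ and the top vertex of $F_i$. Used vertices and color restrictions exclude at most $2\zeta n^2+O(n)$ links, so we can keep the embedding proper. Any other remaining vertex has its parent as its only embedded neighbor when it is reached, and Fact \ref{greedy}(ii) applies. We obtain a proper embedding of $T_1$.

Finally, restore the deleted leaves in reverse order. Let $x$ be the image of the parent of the next leaf, and let $y$ be an unused vertex. Among the $2\nu n$ vertices given by Lemma \ref{absorb}, choose a vertex $z$ that has not been moved and for which $c(x\varphi(z))$ does not appear on a tree edge at $x$. This excludes at most $\nu n+\Delta$ choices. Move $z$ to $y$, and map the new leaf to the former image of $z$. The edges at the neighbors of $z$ had not changed since $T_0$ was embedded, so the embedding stays proper. After $\lfloor\nu n\rfloor$ steps we have embedded $T$.
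\end{proof}

\subsection{The Extremal Case}

\begin{proof}[\textbf{Proof of Theorem \ref{main} when $D$ is $(\lambda,\eta)$-extremal}]
By passing to an initial segment, we obtain a sequence $y_1,\ldots,y_s$ with $s=\lceil(\lambda-\eta)n\rceil\leq k$ and at most $\eta n^2$ arcs against it. Let $Y_0=\{y_1,\ldots,y_s\}$ and $X_0=V(G)\setminus Y_0$.

\medskip\noindent\emph{Step 1: The structure of $G$.}
We have $e_D(X_0,Y_0)\leq\eta n^2$ and $|X_0|\leq\delta^+(D)+\eta n$. Hence at most $2\eta n^2$ ordered pairs in $X_0$ are not arcs.

Call an arc $vz$ inside $X_0$ \emph{spoiled} if the class $K$ at $v$ that contains $z$ meets $Y_0$. For such an arc, either $K$ contains another vertex $z'\in X_0$, in which case $vz'$ is not an arc, or $|K\cap Y_0|\geq|K|/2$. By Fact \ref{random}, at most $5\eta n^2$ arcs are spoiled. Let $H_0$ be the graph on $X_0$ formed by the double edges with neither arc spoiled. It misses at most $7\eta n^2$ pairs.

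Let $X$ be the set of vertices of $X_0$ with at most $\beta n$ non-neighbors in $H_0$. Put $H=H_0[X]$ and $Y=V(G)\setminus X$. Call a vertex of $Y$ \emph{exceptional} if it lies in $X_0$ or is the tail of more than $\beta n$ arcs against the sequence. There are at most $15\eta n/\beta\leq\beta n$ exceptional vertices, so $s\leq|Y|\leq k+\beta n$.

Every vertex of $Y$ has at least $n-k-|Y|\geq n/3$ out-neighbors in $X$. If $y_j$ is not exceptional, then, since $j\leq s\leq k$ and $n\geq3k+3\varepsilon n$,
\begin{equation}\label{deg}
|N^+(y_j)\cap X|\geq n-k-(s-j)-2\beta n\geq2j+2\varepsilon n.
\end{equation}

\medskip\noindent\emph{Step 2: The vertices of $T$ to be mapped to $Y$.}
Let $t=\max\{0,|Y|-\gamma(T)\}$, so that $t\leq\beta n$. If $t>0$, then $n-3\gamma(T)\geq\varepsilon n$ and
\begin{equation}\label{surplus}
\delta^c(G)\geq n-\gamma(T)=|X|+t.
\end{equation}
By Lemma \ref{pack}(i), some maximum packing avoids a set $L$ of $2t$ leaves at pairwise distance at least $10$; here $L=\emptyset$ if $t=0$. Take the packing given by Lemma \ref{pack}(ii), and let $P$ consist of its $|Y|-t$ vertices of smallest degree. By averaging,
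\begin{equation}\label{sum}
\text{the $j$ smallest degrees in $P$ sum to at most $2j+2t$, for every $j\leq|P|$.}
\end{equation}
Choose $t$ \emph{special} leaves in $L$ such that either all or none of their neighbors lie in $P$. We will map $P$ and the special leaves onto $Y$.

\medskip\noindent\emph{Step 3: Special leaves and exceptional vertices.}
Suppose first that $t>0$ and the neighbors of the special leaves lie in $P$. By \eqref{surplus}, $G[Y]$ has minimum degree at least $t$. It has at least $2t$ vertices, so it contains a matching of size $t$. Map the special leaves and their neighbors to this matching.

Suppose instead that $t>0$ and these neighbors lie outside $P$. At least $|Y|n/3$ arcs go from $Y$ to $X$. So at least $n/6$ vertices of $X$ have at least $|Y|/6>4t$ in-neighbors in $Y$. Let $x_1,\ldots,x_t$ be such vertices, and let $c_i$ be a most frequent color on the arcs from $Y$ to $x_i$. By \eqref{surplus}, at least $t+1$ colors appear on the edges of $G$ between $x_i$ and $Y$. We can therefore choose distinct vertices $v_1,\ldots,v_t\in Y$ with $x_iv_i\in E(G)$ and $c(x_iv_i)\neq c_i$.

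At least half of the arcs from $Y$ to $x_i$ have a color other than $c(x_iv_i)$. So we can choose further distinct vertices $v_1',\ldots,v_t'\in Y$ with $x_i\in N^+(v_i')$ and $c(v_i'x_i)\neq c(x_iv_i)$. Map the $i$th special leaf to $v_i$ and its neighbor to $x_i$. That neighbor is adjacent to at most one vertex of $P$. If there is one, map it to $v_i'$.

In all cases, we next assign each unused exceptional vertex to a vertex of $P$. We choose these vertices of $P$ at distance at least $10$ from each other and from the special leaves, which is possible since $\beta\ll1/\Delta$. Let $P_0$ be the set of vertices of $P$ embedded so far; then $|P_0|\leq2\beta n$. Using Fact \ref{greedy}(ii), map all remaining neighbors of $P_0$ into $X$.

By the distance conditions, the embedded vertices induce a properly embedded forest with no edge inside $X$. It uses at most $2\Delta\beta n$ vertices of $X$. For each used $x\in X$, delete from $H$ the at most two edges at $x$ that share a color with an embedded edge at $x$. Each vertex of $H$ now has at most $3\Delta\beta n$ non-neighbors.

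All unused vertices of $Y$ are non-exceptional, and so lie in $Y_0$. It now suffices to complete the embedding so that
\begin{description}
\item[(a)] $P\setminus P_0$ is mapped onto the unused part of $Y$, and the edges at these vertices become arcs from $Y$ to $X$;
\item[(b)] all other new edges become edges of $H$.
\end{description}
Indeed, the arcs leaving a vertex of $Y$ have distinct colors, and so do the edges of $H$ at a vertex $x\in X$. If $x$ is already used, then it receives no new edge to $Y$, and the deletions above prevent a repeated color. Otherwise $x$ receives at most one edge to $Y$, since $P$ is a packing. This edge goes to $Y_0$, so its color appears on no edge of $H$ at $x$.

\medskip\noindent\emph{Step 4: Covering $Y$.}
List $P\setminus P_0$ as $p_1,p_2,\ldots$ in order of nondecreasing degree. Map $p_j$ to the $j$th of the vertices $y_1,\ldots,y_s$ left unused by Step 3. By \eqref{deg}, its image has at least $2j+2\varepsilon n$ out-neighbors in $X$.

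For $j=1,2,\ldots$, map each neighbor $a$ of $p_j$ to one of these out-neighbors. We require the image to be unused and to be adjacent in $H$ to the images of the other embedded neighbors of $a$, all of which lie in $X$. By \eqref{sum}, the vertices $p_1,\ldots,p_j$ have total degree at most $2(j+|P_0|)+2t\leq2j+6\beta n$. So the number of excluded vertices is at most
\[
2j+6\beta n+2\Delta\beta n+3\Delta^2\beta n<2j+2\varepsilon n,
\]
and a choice is always available. This achieves (a).

\medskip\noindent\emph{Step 5: Covering $X$.}
We finish with the exchange argument of Sauer and Spencer \cite{SS}. Let $Q$ be the set of vertices of $T$ that are not yet embedded. By \eqref{sum},
\[
|Q|\geq n-(3|P|+4t)\geq2\varepsilon n.
\]
No vertex of $Q$ has a neighbor mapped to $Y$. Extend the embedding to a bijection $\varphi:V(T)\to V(G)$ so that as few edges meeting $Q$ as possible are mapped to non-edges of $H$.

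Suppose that such an edge meets $a\in Q$. We look for $a'\in Q$, distinct from $a$ and not adjacent to it, such that in $H$ the vertex $\varphi(a')$ is adjacent to all of $\varphi(N_T(a))$ and the vertex $\varphi(a)$ is adjacent to all of $\varphi(N_T(a'))$. These conditions exclude at most $\Delta+1+6\Delta^2\beta n<|Q|$ vertices, so $a'$ exists. Exchanging the images of $a$ and $a'$ maps all edges at these two vertices into $H$ and changes no other edge. This contradicts the choice of $\varphi$. Hence (b) holds, and $\varphi$ is a proper embedding of $T$.
\end{proof}

\section{Trees with Large Domination Number}
The domination number of a tree can be as large as $n/2$. In that range there is a second obstruction: the vertices without in-neighbors may be forced to lie far apart in the tree.

\begin{proposition}\label{corona}
For every $\Delta\geq4$ and every large even $n$, there is a tree $T$ of order $n$ and maximum degree at most $\Delta$ with $\gamma(T)=n/2$ and
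\[
f(T)\geq(2-\sqrt2)\Big(1-\frac1{2\Delta}\Big)n-o(n)>n-\gamma(T).
\]
\end{proposition}
\begin{proof}
Let $T'$ be a tree of order $n/2$ and maximum degree at most $\Delta-1$ with $\gamma(T')=\lceil n/(2\Delta)\rceil$. Obtain $T$ by attaching a new leaf to every vertex of $T'$. Then $\gamma(T)=n/2$.

Partition $n$ vertices into sets $Y$, $A$ and $B$ with $|Y|=\gamma(T')+1$ and $|A|=\lfloor(2-\sqrt2)(n-|Y|)\rfloor$. Then $|B|=|A|/\sqrt2+O(1)$. Add all arcs from $Y$ to $A$, and put a uniformly random tournament on $A$. Orient each pair between $A$ and $B$ independently, from $A$ to $B$ with probability $1/\sqrt2$. As in Li's construction \cite{Li}, color every arc by its head and then forget the directions. Finally, make $B$ a clique whose edges have distinct new colors. By Chernoff's bound, with high probability every color degree is at least $|A|-o(n)$.

As observed in \cite{DHWY}, a properly colored subgraph contains at most one of the arcs entering any vertex. On a path between two vertices of $Y$, both end edges point away from $Y$. So, if the path is properly colored, it must use an edge inside $B$, and its length is at least $5$.

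A properly colored copy of $T$ would thus give $|Y|$ vertices of $T$ at pairwise distance at least $5$. Replacing each new leaf among them by its neighbor gives a packing of $T'$ of size $\gamma(T')+1$, which is impossible.
\end{proof}

\section{Concluding Remarks}
For fixed $\Delta$ and large $n$, Theorem \ref{univ} answers the second part of Problem \ref{prob} completely, and Theorem \ref{exact} answers the first part when $\gamma(T)\leq(1/3-\varepsilon)n$. For the other trees of bounded degree we have not determined $f(T)$. For them, our results give
\[
n-\gamma(T)\leq f(T)\leq\max\{n-\gamma(T),\,2n/3+o(n)\}.
\]
By Theorem \ref{main} and Proposition \ref{corona}, the least constant that can replace $2/3$ in Theorem \ref{main} for all $\Delta$ lies between $2-\sqrt2$ and $2/3$. We do not know its value.

Because of the regularity lemma, our proof needs $n$ to be very large compared with $\Delta$. The bound $\lfloor\Delta n/(\Delta+1)\rfloor$ holds for every $n$ when $\Delta=2$ \cite{HLN}. It is natural to ask how fast $\Delta$ may grow with $n$ before this bound fails, if it fails at all.

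\end{document}
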